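# A short proof of the existence of perfectly invisible and trapped modes in a waveguide with one branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Neumann strip carrying a rectangular branch one wavelength wide, at a wavenumber for which a single mode propagates. Chesnel and Pagneux showed that infinitely many heights of the branch give a transmission coefficient equal to one, and that infinitely many give a trapped mode. Their proofs are asymptotic and require hypotheses on the scattering matrices of a limit geometry. We obtain both results from one application of the min-max principle, completed by a maximum principle for Fourier coefficients. The hypotheses disappear, and the heights are located in explicit intervals.

**Key words.** Waveguides, invisibility, trapped modes, min-max principle, maximum principle.

## 1. Introduction

When the piston mode of an acoustic waveguide meets a defect, it produces a reflected wave of amplitude $\mathcal R$ and a transmitted wave of amplitude $\mathcal T$. If $\mathcal R=0$ and $\mathcal T=1$, the defect leaves no trace far away, and the total field is called a *perfectly invisible mode*. Such defects were built from thin rectangles in [1] and from several long branches in [5]; see [4] for an overview. Chesnel and Pagneux [6, Theorem 2.1] found that one branch is enough if its width equals the wavelength. They assume that a coupling coefficient $S_{12}^\infty$, attached to the waveguide with an infinite branch, is not zero.

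A related question is the existence of *trapped modes*, that is, of nonzero solutions of finite energy. These are classically obtained from a symmetry about the axis of the guide [10]. Other constructions use a low box [3], a long branch [7] or a cavity with a thin opening [14]. For the branch one wavelength wide, they are obtained in [6, Theorem 3.1] under two conditions on a $4\times4$ augmented scattering matrix. Both proofs in [6] rest on an asymptotic expansion for a long branch, an error estimate for that expansion, and the study of a Möbius transform.

Here we prove the two theorems for every wavenumber in $(0;\pi)$, without these hypotheses or these tools. From [6] we keep the splitting by parity and the observation that $\cos(kx)$ is an exact solution. We remove the piston mode by requiring the mean over each cross-section of the lead to vanish. This gives a self-adjoint problem whose eigenvalues cross $k^2$ as the branch grows. At a crossing, the constraint leaves one Lagrange multiplier. For odd functions the multiplier is never zero, which gives invisibility. For even functions it is always zero, which gives a trapped mode.

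These ingredients have precedents. The closest is [1, Section 3], where the first eigenvalue of a problem with zero-mean constraints is used to *exclude* $\mathcal T=1$ at small wavenumbers. A zero-mean subspace also serves in [13] to find an embedded eigenvalue in elasticity. Combining min-max values with the intermediate value theorem is a standard way of finding transmission eigenvalues [2, 12]. Finally, our maximum principle is in the spirit of the theory of regular infinite systems [11, Chapter I]; see [8] for infinite systems arising at rectangular junctions.

Section 2 contains the crossing argument for both parities and its application to invisibility. Section 3 deals with trapped modes, and Section 4 compares our intervals with the computations of [6]. After a conclusion, an Annex proves a classical corner estimate. The main results are Theorems 2.1 and 3.1.

## 2. Perfectly invisible modes

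### 2.1 Setting

Fix $k\in(0;\pi)$ and put $\ell=\pi/k$. For $L>1$, let
$$\Omega_L=\big(\mathbb R\times(0;1)\big)\cup\big((-\ell;\ell)\times[1;L)\big).$$
We look for weak solutions, of class $\mathrm H^1$ on bounded subsets, of
$$\Delta v+k^2v=0\ \text{ in }\Omega_L,\qquad \partial_nv=0\ \text{ on }\partial\Omega_L.\tag{1}$$
The coefficients $\mathcal R(L)$ and $\mathcal T(L)$ are read from any solution such that
$$v=e^{ikx}+\mathcal Re^{-ikx}+\dots\quad(x\to-\infty),\qquad v=\mathcal Te^{ikx}+\dots\quad(x\to+\infty),\tag{2}$$
where the dots decay exponentially. They do not depend on the solution chosen: conservation of flux, applied to the difference of two such solutions, gives $|\mathcal R-\mathcal R'|^2+|\mathcal T-\mathcal T'|^2=0$. Since $\sin(k\ell)=0$, the function $\cos(kx)$ solves (1) for every $L$.

### 2.2 Two constrained problems in the half-waveguide

The half-waveguide $\omega_L=\Omega_L\cap\{x<0\}$ consists of the lead $\Pi=(-\infty;-\ell)\times(0;1)$, the rectangle $Q_L=(-\ell;0)\times(0;L)$ and their interface. We work with real functions and treat two cases together.

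| Case | $X_L$ | $g(x)$ | $\gamma$ |
|---|---|---|---|
| even | $\mathrm H^1(\omega_L)$ | $1$ | $k$ |
| odd | $\{\varphi\in\mathrm H^1(\omega_L):\varphi=0\text{ at }x=0\}$ | $\sin(kx/2)$ | $k\sqrt3/2$ |

Here $g$ is the first transverse mode of the branch, and $-g''=(k^2-\gamma^2)g$. Set
$$q(u,\varphi)=\int_{\omega_L}\big(\nabla u\cdot\nabla\varphi-k^2u\varphi\big),\qquad \langle\varphi\rangle(x)=\int_0^1\varphi(x,y)\,dy,$$
$$V_L=\{\varphi\in X_L:\ \langle\varphi\rangle(x)=0\text{ for all }x\le-\ell\}.$$
Integrating first in $y$ shows that
$$\int_\Pi\big(\nabla u\cdot\nabla\varphi-k^2u\varphi\big)=0\quad\text{if }u\in V_L\text{ and }\varphi\in X_L\text{ depends only on }x\text{ in }\Pi.\tag{3}$$

For $n\ge0$, define
$$\lambda_n(L)=\inf_{\substack{E\subset V_L\\ \dim E=n+1}}\ \max_{\varphi\in E\setminus\{0\}}\frac{\int_{\omega_L}|\nabla\varphi|^2}{\int_{\omega_L}\varphi^2}.$$
The space $V_L$ is closed in $\mathrm H^1(\omega_L)$, so the Dirichlet integral on $V_L$ is a closed nonnegative form in the $\mathrm L^2$ closure of $V_L$. The min-max principle [9, Section 4.5] then states that *$\lambda_n(L)$ is an eigenvalue of the associated self-adjoint operator whenever $\lambda_n(L)<\sup_p\lambda_p(L)$.*

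### 2.3 Crossing of the eigenvalues

**Proposition 2.1.** *In both cases, for every integer $n\ge1$ there are*
$$L\in\Big[\frac{n\pi}{\gamma}\,;\ 1+\frac{(n+1/2)\pi}{\gamma}\Big],$$
*a nonzero $u\in V_L$ and a number $\alpha\in\mathbb R$ such that*
$$q(u,\varphi)=\alpha\,\langle\varphi\rangle(-\ell)\qquad\text{for all }\varphi\in X_L.\tag{4}$$

*Proof.* Call the endpoints of the interval $L_-$ and $L_+$. Note that $L_->1$.

⋆ *Lower bound.* Let $\mu_0\le\mu_1\le\dots$ be the eigenvalues of $-\Delta$ in $Q_L$ with Neumann conditions, except for a Dirichlet condition at $x=0$ in the odd case. They are the numbers
$$m^2k^2+(p\pi/L)^2\ \ \text{(even)},\qquad (m+\tfrac12)^2k^2+(p\pi/L)^2\ \ \text{(odd)},\qquad m,p\ge0.$$
A subspace of $V_L$ of dimension $i+1$ contains some $\varphi\neq0$ orthogonal in $\mathrm L^2(Q_L)$ to the first $i$ eigenfunctions, so that $\int_{Q_L}|\nabla\varphi|^2\ge\mu_i\int_{Q_L}\varphi^2$. In the lead, the Poincaré–Wirtinger inequality in $y$ gives $\int_\Pi|\nabla\varphi|^2\ge\pi^2\int_\Pi\varphi^2$. Hence
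$$\lambda_i(L)\ge\min(\mu_i,\pi^2)\qquad\text{for all }i\ge0.\tag{5}$$
For $L=L_-$, exactly $n$ of the $\mu_i$ are less than $k^2$, namely those with $m=0$ and $p<n$. Thus $\lambda_n(L_-)\ge k^2$.

⋆ *Upper bound.* For $L=L_+$ and $p=0,\dots,n$, take the function equal to
$$g(x)\sin\frac{(p+1/2)\pi(y-1)}{L-1}$$
for $y>1$ and to zero elsewhere. These functions belong to $V_L$. They are orthogonal in $\mathrm L^2$, and so are their gradients. Their Rayleigh quotients equal $k^2-\gamma^2+\big(\frac{p+1/2}{n+1/2}\big)^2\gamma^2\le k^2$. Thus $\lambda_n(L_+)\le k^2$.

⋆ *Crossing.* For $L'>L$, stretch the part $y>1$ vertically by the factor $\rho=(L'-1)/(L-1)$. This maps $V_L$ onto $V_{L'}$ and multiplies each Rayleigh quotient by a number in $[\rho^{-2};\rho^2]$. Therefore $\lambda_n$ is continuous, and $\lambda_n(L)=k^2$ for some $L\in[L_-;L_+]$. By (5), $\sup_p\lambda_p(L)\ge\pi^2>k^2$. So $k^2$ is an eigenvalue: there is a nonzero $u\in V_L$ with $q(u,\cdot)=0$ on $V_L$.

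⋆ *The multiplier.* Let $\varphi\in X_L$ satisfy $\langle\varphi\rangle(-\ell)=0$. The function $\psi$ equal to $\langle\varphi\rangle$ in $\Pi$ and to zero in $Q_L$ belongs to $X_L$, and $\varphi-\psi\in V_L$. By (3), $q(u,\varphi)=q(u,\psi)=0$. The linear form $q(u,\cdot)$ thus vanishes on the kernel of $\varphi\mapsto\langle\varphi\rangle(-\ell)$, which proves (4). ∎

By (4), $u$ solves the Helmholtz equation in $\Pi$ with Neumann conditions on the horizontal walls. It has finite energy and zero mean there, so its modal expansion contains only evanescent modes. Hence $u$ decays exponentially as $x\to-\infty$.

### 2.4 The multiplier does not vanish in the odd case

**Lemma 2.1.** *In the odd case, let $L>1$ and let $u\in V_L$ satisfy (4) with $\alpha=0$. Then $u=0$.*

*Proof.* The function $u$ solves the Helmholtz equation in $\omega_L$, vanishes at $x=0$ and satisfies the Neumann condition on the other walls. For $j,m\ge0$, put
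$$f_j(y)=\cos\big(j\pi(y-1)\big),\qquad e_m(x)=\cos\big((m+\tfrac12)k(x+\ell)\big),$$
$$A_j(x)=\int_0^1uf_j\,dy,\qquad B_m(y)=\int_{-\ell}^0ue_m\,dx,\qquad a_j=A_j'(-\ell),\qquad b_m=B_m'(1).$$
At distance $r$ from the corner $(-\ell,1)$, we have $u=O(1)$ and $\nabla u=O(r^{-1/3})$ (see the Annex). So $A_j$ and $B_m$ are of class $\mathscr C^1$, and $a_j$, $b_m$ are Fourier coefficients of the integrable functions $\partial_xu(-\ell,\cdot)$, $\partial_yu(\cdot,1)$. In particular, both sequences tend to zero.

⋆ *In the lead and in the branch.* Since $u\in V_L$, we have $A_0(-\ell)=a_0=0$. For $j,m\geq1$, set $\beta_j=\sqrt{j^2\pi^2-k^2}$ and $\kappa_m=k\sqrt{(m+1/2)^2-1}$. By separation of variables, $A_j$ is a multiple of $e^{\beta_jx}$ for $x<-\ell$, and $B_m$ is a multiple of $\cosh(\kappa_m(L-y))$ for $y>1$. Hence
$$a_j=\beta_jA_j(-\ell),\qquad b_m=-\kappa_m\tanh\big(\kappa_m(L-1)\big)B_m(1),\qquad j,m\ge1.\tag{6}$$

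⋆ *In the junction $D=(-\ell;0)\times(0;1)$.* Let $c_{jm}=\int_Du\,e_mf_j$. Green's formula for $u$ and $e_mf_j$, which the corner estimate justifies, gives
$$c_{jm}=\frac{b_m-a_j}{d_{jm}},\qquad d_{jm}=j^2\pi^2+(m+\tfrac12)^2k^2-k^2.\tag{7}$$
All the $d_{jm}$ are positive except $d_{00}=-3k^2/4$, and by telescoping,
$$\sum_{m\ge0}\frac1{d_{0m}}=\frac1{k^2}\sum_{m\ge0}\Big(\frac1{2m-1}-\frac1{2m+3}\Big)=0.\tag{8}$$
Expand $A_j$, which vanishes at $0$, in the basis $(e_m)$ on $(-\ell;0)$. Expand $B_m$ in the basis $(f_j)$ on $(0;1)$. Both series converge in $\mathrm H^1$, hence uniformly, so that
$$A_j(-\ell)=\frac2\ell\sum_{m\ge0}c_{jm},\qquad B_m(1)=c_{0m}+2\sum_{j\ge1}c_{jm}.\tag{9}$$

⋆ *Maximum principle.* Let $M$ be the largest of all the numbers $|a_j|$, $|b_m|$, and suppose that $M>0$. Changing $u$ into $-u$ if necessary, we may assume that some $a_j$ or some $b_m$ equals $M$.

If $a_j=M$, then $j\ge1$, and (7) gives $c_{jm}\le0$ for all $m$. By (9) and (6), $a_j\le0$, which is absurd.

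If $b_m=M$ with $m\ge1$, then (7) gives $c_{jm}\ge0$ for all $j$. By (9) and (6), $b_m\le0$, which is absurd too.

Therefore $b_0=M$, and $b_m<b_0$ for all $m\ge1$. Now (9), (7) and (8) yield
$$0=\frac\ell2A_0(-\ell)=\sum_{m\ge0}\frac{b_m}{d_{0m}}=\sum_{m\ge1}\frac{b_m-b_0}{d_{0m}}<0.$$
This contradiction shows that $M=0$. By (7), $u$ vanishes in $D$. Being analytic, it vanishes in $\omega_L$. ∎

### 2.5 Existence of perfectly invisible modes

Take $L$, $u$ and $\alpha$ from Proposition 2.1 in the odd case. By Lemma 2.1, $\alpha\ne0$. Let $\sigma$ be the continuous function equal to $\sin(kx)$ in $\Pi$ and to zero in $Q_L$. For $\varphi\in X_L$ with bounded support,
$$q(\sigma,\varphi)=\int_{-\infty}^{-\ell}\big(\sigma'\langle\varphi\rangle\big)'\,dx=-k\,\langle\varphi\rangle(-\ell).$$
By (4), the function $U=\sigma+(k/\alpha)u$ satisfies $q(U,\varphi)=0$ for all such $\varphi$. Its odd extension to $\Omega_L$ therefore solves (1), and $U-\sin(kx)$ decays exponentially at both ends. Then
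$$v=\cos(kx)+iU$$
solves (1) and has the form (2) with $\mathcal R=0$ and $\mathcal T=1$. This proves our first main result.

**Theorem 2.1.** *Let $k\in(0;\pi)$. For every integer $n\ge1$, there is*
$$L\in\Big[\frac{2n\pi}{k\sqrt3}\,;\ 1+\frac{(2n+1)\pi}{k\sqrt3}\Big]$$
*such that $\mathcal R(L)=0$ and $\mathcal T(L)=1$. In particular, $\mathcal T(L)=1$ along a sequence of heights tending to $+\infty$.*

**Remark 2.1.** The hypothesis $S_{12}^\infty\neq0$ of [6] is in fact always satisfied. If it failed, the odd problem with $L=\infty$ would have a nonzero bounded solution decaying in the lead. The proof of Lemma 2.1 applies to its real and imaginary parts, with the hyperbolic tangent in (6) replaced by $1$, and shows that both vanish.

## 3. Trapped modes

Now take $L$, $u$ and $\alpha$ from Proposition 2.1 in the even case. In (4), choose a smooth function $\varphi$ of $x$ alone, with bounded support and equal to $\cos(kx)$ on $[-\ell;0]$. By (3), the lead contributes nothing. Since $\varphi(-\ell)=-1$,
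$$-\alpha=\int_{Q_L}\big(-k\sin(kx)\,\partial_xu-k^2\cos(kx)\,u\big)=-k\int_0^L\!\!\int_{-\ell}^0\partial_x\big(u\sin(kx)\big)\,dx\,dy=0.$$
So $q(u,\cdot)$ vanishes on all of $\mathrm H^1(\omega_L)$, which means that $u$ is a trapped mode. This proves our second main result.

**Theorem 3.1.** *Let $k\in(0;\pi)$. For every integer $n\ge1$, there is*
$$L\in\Big[\frac{n\pi}{k}\,;\ 1+\frac{(n+1/2)\pi}{k}\Big]$$
*such that the Neumann problem for $\Delta+k^2$ in $\omega_L$ has a nonzero solution in $\mathrm H^1(\omega_L)$. Its even extension is a trapped mode for (1). In particular, trapped modes exist for infinitely many $L>1$.*

## 4. Comparison with numerical experiments

The computations of [6, Section 4], made for $k=0.8\pi$, provide a consistency check. They give $\mathcal T=1$ at $L\approx2.5756$, and the first interval of Theorem 2.1 is approximately $[1.443;3.165]$. They give a trapped mode at $L\approx2.5524$, which lies in the first two intervals of Theorem 3.1, namely $[1.25;2.875]$ and $[2.5;4.125]$. Our intervals are shifted by $2\pi/(k\sqrt3)$ and $\pi/k$ respectively when $n$ increases by one, and these are the spacings reported in [6].

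## 5. Conclusion

The two theorems of [6] are the odd and even cases of one eigenvalue crossing, and they hold for every $k\in(0;\pi)$. The asymptotic method of [6] keeps its own interest, because it also describes the whole curve $L\mapsto\mathcal T(L)$ for large $L$, which we have not attempted. Lemma 2.1 uses the rectangular shape of the junction, and we do not know whether it extends to the staircase geometries considered in [6, Section 4].

## Annex

We prove the classical estimate used in Lemma 2.1.

**Proposition A.1.** *The function $u$ of Lemma 2.1 is smooth up to the boundary, except possibly at $P=(-\ell,1)$. At distance $r\to0$ from $P$, it satisfies $u=O(1)$ and $\nabla u=O(r^{-1/3})$.*

*Proof.* Away from $P$, reflect $u$ evenly or oddly across the walls, twice at a right angle, and use interior regularity.

Near $P$, use polar coordinates with $\theta\in(0;3\pi/2)$ and $r\le r_0<\min(1,L-1,1/k)$. Write $u=\sum_{n\ge0}u_n(r)\cos(2n\theta/3)$. Each $u_n$ solves Bessel's equation of order $\nu=2n/3$ in the variable $kr$. Since $u$ has finite energy, $u_n$ is a multiple of $J_\nu(kr)$. The alternating power series of $J_\nu$ shows that $J_\nu(t)$ is a constant times $t^\nu F_\nu(t)$, where $3/4\le F_\nu\le1$ and $|F_\nu'|\le1/2$ on $[0;1]$ for all $\nu\ge0$. Thus
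$$u_n(r)=u_n(r_0)\,(r/r_0)^{2n/3}\,\frac{F_\nu(kr)}{F_\nu(kr_0)}.$$
The numbers $u_n(r_0)$ are bounded, so the series can be differentiated term by term for $0<r\le r_0/2$. The term $n=0$ and its gradient are bounded. The sum of the other terms is $O(r^{2/3})$, and its gradient is $O(r^{-1/3})$. ∎
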